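\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\delta\!\rho}
\newcommand{\du}{\delta\!u}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\andf}{\quad\hbox{and}\quad}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Navier-Stokes equations with bounded density: a short proof]
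{A short proof of global well-posedness for the inhomogeneous Navier-Stokes
equations with bounded density and critical Besov velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danchin and Wang proved that the inhomogeneous incompressible Navier-Stokes
system in $\R^d$, $d=2,3$, has a unique global solution if the initial density
is uniformly close to a positive constant and the initial velocity lies in
$\dot B^{-1+d/p}_{p,1}$, $1<p<d$, and is small when $d=3$. Their theorem comes
with a long list of critical Lorentz, Besov and time weighted bounds.

We give a short proof, common to both dimensions. All the bounds follow from
\emph{one estimate on the time interval $[1,4]$}, by rescaling and summing over
dyadic intervals. That estimate is proved directly for distributional
solutions, from the classical maximal regularity of the heat equation in
Lebesgue spaces.
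\end{abstract}
\maketitle

\section*{Introduction}

This paper deals with the Cauchy problem in $\R^d$, $d=2,3$, for a viscous
incompressible fluid with variable density:
\begin{equation*}\tag{INS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u+\nabla P=0,\\
&\dv u=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation*}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $P$, and
the viscosity $\mu$ is a positive constant. Two features of the system govern
its theory. One is the energy balance
\begin{equation}\label{eq:energy}
\frac12\|\sqrt{\rho(t)}\,u(t)\|_{L_2}^2+\mu\int_0^t\|\nabla u\|_{L_2}^2\,d\tau
=\frac12\|\sqrt{\rho_0}\,u_0\|_{L_2}^2,
\end{equation}
which led A.~Kazhikhov \cite{K} and P.-L.~Lions \cite{Lions} to global weak
solutions. The other is the invariance under the dilations
\begin{equation}\label{eq:scaling}
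(\rho,u,P)(t,x)\longmapsto(\rho,\lambda u,\lambda^2P)(\lambda^2t,\lambda x),
\qquad\lambda>0.
\end{equation}
A norm that is unchanged by \eqref{eq:scaling} is called critical.
\medbreak
Unique solvability for smooth data goes back to O.~Ladyzhenskaya and
V.~Solonnikov \cite{LS}, and in critical Besov spaces to R.~Danchin \cite{D03}.
For densities that are merely bounded above and below, M.~Paicu, P.~Zhang and
Z.~Zhang \cite{PZZ} obtained existence and uniqueness with subcritical
velocities. Global solutions with critical velocities were constructed by
J.~Huang, M.~Paicu and P.~Zhang \cite{HPZ} and by P.~Zhang \cite{Zhang}.

The theorem that concerns us is due to R.~Danchin and S.~Wang \cite{DW}. It gives
a unique global solution when $\rho_0$ is close to $1$ in $L_\infty$ and $u_0$
belongs to $\dot B^{-1+d/p}_{p,1}$, $1<p<d$, with a smallness condition if
$d=3$, and it describes the regularity of that solution in detail. Its proof uses
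the maximal regularity in Lorentz spaces of \cite{DMT} and nine propositions of a
priori estimates for smooth solutions, six for $d=2$ and three for $d=3$, all at
critical exponents. The solution is then built from a local existence theorem
for smooth data, a continuation argument and the DiPerna-Lions theory.
\medbreak
Larger classes of data have been treated since. In the plane, R.~Danchin
\cite{D25} allowed large variations of the density by a dynamic interpolation
argument, which S.~\v Skondri\'c and A.~Violini \cite{SV} adapted to patches
surrounded by vacuum. T.~Hao, F.~Shao, D.~Wei and Z.~Zhang \cite{HSWZ} reached
velocities in $L_2(\R^2)$ and small velocities in $\dot H^{1/2}(\R^3)$ (see also
\cite{S}) and, with P.~Zhang \cite{HSWZZ}, small momenta in
$\dot B^{-1+3/r}_{r,\infty}(\R^3)$, $r>3$. These works also rely on a hierarchy
of time weighted estimates, and their main statements do not include the $L_p$
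regularity obtained in \cite{DW}.
\medbreak
Our purpose is to prove the theorem of Danchin and Wang without such a
hierarchy. We estimate the solution only for $1\le t\le4$. On that interval time
weights play no role and one may lose integrability at each step. The dilations
\eqref{eq:scaling} then produce all the critical bounds together.

\section{Tools, results and approach}\label{s:results}

We write $A\lesssim A'$ for $A\le CA'$, and $L_\alpha(X)$ for
$L_\alpha(\R_+;X)$. The exponent conjugate to $r$ is $r'$. The convective
derivative of the velocity is $\dot u:=u_t+u\cdot\nabla u$. The Helmholtz
projectors $\QQ:=\nabla\Delta^{-1}\dv$ and $\PP:={\rm Id}-\QQ$ are bounded on
$L_r$ for $1<r<\infty$, as is $\nabla^2\Delta^{-1}$.

Throughout the paper,
\begin{equation}\label{eq:pq}
d\in\{2,3\},\qquad 1<p<d\andf \frac dp+\frac2q=3.
\end{equation}
Let $(\dot\Delta_k)_{k\in\Z}$ be the homogeneous Littlewood-Paley blocks of
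\cite[Chap.~2]{BCD}. The Besov space $\dot B^\theta_{r,1}$ has norm
$\sum_k2^{k\theta}\|\dot\Delta_k\cdot\|_{L_r}$. The initial velocity is taken in
$$B:=\dot B^{-1+d/p}_{p,1}=\dot B^{2-2/q}_{p,1}\hookrightarrow L_d.$$
For the Lorentz space $L_{\alpha,1}$ in the time variable we use the norm
$\int_0^\infty|\{|f|>y\}|^{1/\alpha}\,dy$. We only need two facts, both clear
from this formula: the norm is subadditive with respect to partitions of the time
axis, and $L_\beta\hookrightarrow L_{\alpha,1}$ on a bounded interval if
$\beta>\alpha$. Following \cite{DW}, we set
$$\dot W^{2,1}_{r,(\alpha,1)}:=\bigl\{w\in\cC_b(\R_+;\dot B^{2-2/\alpha}_{r,1})
:\ w_t,\nabla^2w\in L_{\alpha,1}(L_r)\bigr\}.$$
The proofs take place in the ordinary parabolic Sobolev spaces over a bounded
interval $I$:
$$W_{\alpha,r}(I):=\bigl\{w:\ w,w_t,\nabla w,\nabla^2w\in L_\alpha(I;L_r)\bigr\}.$$

Here is the theorem of \cite{DW}, first in the plane.

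\begin{theorem}\label{thm:2d}
Let $d=2$, let $p,q$ satisfy \eqref{eq:pq}, and set $s:=p'$, $m:=q'$. There is
$c>0$, depending only on $p$, with the following property. If
$\|\rho_0-1\|_{L_\infty}<c$ and $u_0\in B$ is divergence free, then (INS) has a
unique global solution $(\rho,u,\nabla P)$ such that
\begin{equation}\label{eq:class}
u\in\dot W^{2,1}_{p,(q,1)},\quad\nabla P\in L_{q,1}(L_p)\andf
\|\rho-1\|_{L_\infty(\R_+\times\R^d)}=\|\rho_0-1\|_{L_\infty}.
\end{equation}
It satisfies \eqref{eq:energy} and:
\begin{itemize}
\item $\nabla u\in L_1(L_\infty)$ and $u,\,t\dot u\in L_2(L_\infty)$;
\item $tu\in\dot W^{2,1}_{m,(s,1)}$ and $u,\,t\dot u,\,t\nabla P\in L_{s,1}(L_m)$;
\item $t\dot u\in\dot W^{2,1}_{p,(q,1)}$;
\item $u,\ t^{1/2}\nabla u,\ t\nabla^2u,\ t\nabla P,\ t\dot u,\
t^{3/2}\nabla\dot u\in L_\infty(L_2)$;
\item $\nabla u,\ t^{1/2}\nabla^2u,\ t^{1/2}\nabla P,\ t^{1/2}\dot u,\
t\nabla\dot u,\ t^{3/2}\nabla^2\dot u\in L_2(L_2)$.
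\end{itemize}
\end{theorem}

In space, the velocity has to be small.

\begin{theorem}\label{thm:3d}
Let $d=3$ and let $p,q$ satisfy \eqref{eq:pq}. There is $c>0$, depending only on
$p$, with the following property. If $u_0\in B$ is divergence free and
$$\|\rho_0-1\|_{L_\infty}<c,\qquad\|u_0\|_B<c\mu,$$
then (INS) has a unique global solution $(\rho,u,\nabla P)$ with
\eqref{eq:class}. It satisfies \eqref{eq:energy} if $u_0\in L_2$ and, in all
cases:
\begin{itemize}
\item $\nabla u\in L_1(L_\infty)$ and $u,\,t\dot u\in L_2(L_\infty)$;
\item $tu\in\dot W^{2,1}_{m,(s,1)}$ and $u,\,t\dot u,\,t\nabla P\in L_{s,1}(L_m)$
whenever $3<m<\infty$ and $3/m+2/s=1$;
\item $t\dot u\in\dot W^{2,1}_{p,(q,1)}$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:false}
The two-dimensional statement in the January 2022 arXiv version of \cite{DW}
lists one more property, $t\nabla^3u\in L_2(L_2)$, as the case $k=2$ of
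$t^{k/2}\nabla^{k+1}u\in L_2(L_2)$. This appears to be a slip in the range of
$k$. The property is neither proved nor used there, and we show in the Appendix
that it fails for a circular density patch. Every other assertion of the two
theorems is included above.
\end{remark}

\begin{remark}
For $d=3$, it is assumed in \cite{DW} that $s>q$, and that $u_0\in L_2$ if $p>2$.
We need neither assumption (uniqueness without finite energy was already obtained
in \cite{HSWZZ}). The paper \cite{DW} also contains a uniqueness criterion for
densities with large variations, with an application to the solutions of
\cite{Zhang}. We do not revisit these separate results.
\end{remark}

Fix once and for all a number $\sigma>4$ such that $\sigma'<q<\sigma/2$, and set
\begin{equation}\label{eq:S}
\ell:=d\sigma'\in(d,4)\andf S:=L_{2\sigma}(\R_+;L_\ell).
\end{equation}
As $2/(2\sigma)+d/\ell=1$, this is a critical space of Serrin type. The
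regularity and uniqueness parts of both theorems are contained in the next
statement, where $u_0$ may be large.

\begin{theorem}\label{thm:serrin}
There is $c>0$, depending only on $d$ and $p$, such that for any bounded $\rho_0$
and any divergence free $u_0\in B$, System (INS) has at most one distributional
solution with
\begin{equation}\label{eq:serrin}
\|\rho-1\|_{L_\infty(\R_+\times\R^d)}\le c\andf u\in S.
\end{equation}
Such a solution has all the properties listed in Theorem \ref{thm:2d} if $d=2$,
and in Theorem \ref{thm:3d} if $d=3$.
\end{theorem}

Let us describe the proof. We regard $(\rho,u)$ as the coefficients of a linear
Stokes system with convection. Under \eqref{eq:serrin}, that system has maximal
regularity and, by duality, its distributional solutions are unique. Hence they
are strong solutions, and no smoothing of the data is needed to estimate them.
Applying this to $u-e^{t\Delta}u_0$ and then to $\PP\dot u$, we bound $u$ and
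$\dot u$ on the time interval $[1,4]$ by a multiple of
\begin{equation}\label{eq:eta}
\eta(u_0):=\sum_{k\in\Z}2^{-\eps|k|}\omega_k\with
\omega_k:=2^{k(d/p-1)}\|\dot\Delta_ku_0\|_{L_p}
\end{equation}
for some $\eps>0$. In other words, the size of the solution at unit time is
governed by the initial frequencies of order one. A dyadic dilation shifts the
sequence $(\omega_k)$, so that
\begin{equation}\label{eq:sum}
\sum_{j\in\Z}\eta\bigl(2^ju_0(2^j\cdot)\bigr)
=\sum_{j,k\in\Z}2^{-\eps|k|}\omega_{k-j}=C_\eps\|u_0\|_B.
\end{equation}
The contributions of the intervals $[4^j,4^{j+1}]$ to a critical norm are thus
summable. This one fact accounts for the Lipschitz bound, for the Lorentz
exponent $1$ and for all the time weights.
\medbreak
Several ingredients are borrowed. The linear system with frozen $(\rho,u)$ is
used in \cite{PZZ,Zhang,D25}, and its treatment as a perturbation of the Stokes
system on finitely many time intervals follows \cite{DMT,DW}. For constant
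density, the regularity of distributional solutions in Serrin classes goes back
to \cite{FJR}, and duality arguments like ours appear in \cite{LM,Galdi}. The
paper \cite{HSWZZ} also starts from a norm of Serrin type, and contains bounds on
intervals $(T,2T)$. Estimating $\dot u$ is an idea of D.~Hoff \cite{Hoff}, and we
take from \cite{DW} the identities satisfied by $\dot u$ and $\QQ\dot u$. The
quantity \eqref{eq:eta} is a frequency envelope in the sense of T.~Tao
\cite{Tao}; it plays the part of the decomposition of the data in
\cite{Zhang,D25}. Existence is proved by the retarded mollification of
\cite{CKN}. Uniqueness is proved by the energy method of \cite{DW}, with the
difference of densities computed along the flow as in \cite{CSV}. Our
contribution is the reduction of the whole theorem to Proposition \ref{p:unit},
and the direct proof of that proposition.
\medbreak
Section \ref{s:linear} treats the linear system. The regularity part of Theorem
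\ref{thm:serrin} is proved in Section \ref{s:reg}, existence in Section
\ref{s:exist} and uniqueness in Section \ref{s:uniq}. The Appendix collects the
classical facts on the heat equation that we use, and the example announced in
Remark \ref{r:false}.

Replacing $(\rho,u,P)$ by $(\rho,\mu^{-1}u,\mu^{-2}P)(t/\mu,x)$, we assume from
now on that $\mu=1$. We set
$$U(t):=e^{t\Delta}u_0\andf \cH f(t):=\int_0^te^{(t-\tau)\Delta}f(\tau)\,d\tau.$$

\section{Estimates for the linearized system}\label{s:linear}

Let $c\le1/2$ be a positive constant, to be fixed in Proposition \ref{p:linear}.
We call a pair $(\rho,v)$ \emph{admissible} if
$$|\rho-1|\le c,\qquad v\in S,\qquad\dv v=0,\qquad
\rho_t+\dv(\rho v)=0,\qquad\rho|_{t=0}=\rho_0.$$
We then write $D:=\partial_t+v\cdot\nabla$ and choose the representative of
$\rho$ that is weak-$*$ continuous in time. By density of smooth compactly
supported functions, the mass equation gives
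\begin{equation}\label{eq:mass}
\int\rho(t)\psi(t)\,dx-\int\rho_0\psi(0)\,dx=\int_0^t\!\!\int\rho\,D\psi\,dx\,d\tau
\end{equation}
for all $\psi\in W^1_1(0,t;L_1)\cap L_{\sigma'}(0,t;W^1_{\ell'})$.
For $T<\infty$, consider on $(0,T)\times\R^d$ the system
\begin{equation}\label{eq:L}
\rho Dw-\Delta w+\nabla\Pi=F,\qquad\dv w=0,\qquad w|_{t=0}=w_0.
\end{equation}

\begin{definition}
A \emph{test field} is a divergence free
$\varphi\in\cC_c^\infty([0,T)\times\R^d;\R^d)$. A \emph{weak solution} of
\eqref{eq:L} is a divergence free $w\in L_{\sigma'}(0,T;L_\ell)$ such that, for
all test fields,
\begin{equation}\label{eq:weak}
-\iint w\cdot(\rho D\varphi+\Delta\varphi)
=\int\rho_0w_0\cdot\varphi(0)+\langle F,\varphi\rangle.
\end{equation}
\end{definition}

The solutions in Theorem \ref{thm:serrin} are thus the admissible pairs
$(\rho,u)$ for which $u$ is a weak solution with $v=u$, $F=0$ and $w_0=u_0$, for
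all $T$.

If a vector field $w$ belongs, locally in space, to some $W_{\alpha,r}(0,T)$ with
$\alpha\ge\sigma'$ and $r>1$, then one may take $\psi=w\cdot\varphi$ in
\eqref{eq:mass}, because $\ell'<d'$. This gives the Green formula
\begin{equation}\label{eq:green}
-\iint w\cdot(\rho D\varphi+\Delta\varphi)
=\int\rho_0w(0)\cdot\varphi(0)+\iint(\rho Dw-\Delta w)\cdot\varphi.
\end{equation}
We shall use only the following finitely many exponents:
\begin{equation}\label{eq:exp}
\alpha\in\{\sigma',\,q,\,2,\,\sigma/2,\,\sigma\}\andf r\in\{p,\,2,\,\ell\}.
\end{equation}
They satisfy $\sigma'\le\alpha\le\sigma$ and $W^2_r\hookrightarrow L_\ell$. For
$r=p$, the embedding holds because $d/p-2=1-2/q<d/\ell$.

\begin{proposition}\label{p:linear}
One can choose $c=c(d,p)$ so that the following holds for every admissible pair
with $\|v\|_S\le M$.
\begin{enumerate}
\item[(i)] If $w_0=0$ and $F\in L_\alpha(0,T;L_r)$ with \eqref{eq:exp}, then
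\eqref{eq:L} has a weak solution $w\in W_{\alpha,r}(0,T)$ with $w(0)=0$ and
\begin{equation}\label{eq:maxreg}
\|w_t,\nabla^2w\|_{L_\alpha(0,T;L_r)}\le C_M\|F\|_{L_\alpha(0,T;L_r)},
\end{equation}
where $C_M$ depends only on $d$, $p$ and $M$.
\item[(ii)] System \eqref{eq:L} has at most one weak solution.
\item[(iii)] Let $w_0\in L_2$ be divergence free and $F=F_0+\dv F_1$ with
$F_0\in L_1(0,T;L_2)$ and $F_1\in L_2(0,T;L_2)$. Then \eqref{eq:L} has a weak
solution $w\in\cC([0,T];L_2)\cap L_2(0,T;H^1)$, and for all $t\in[0,T]$,
\begin{multline}\label{eq:linenergy}
\frac12\|\sqrt{\rho(t)}\,w(t)\|_{L_2}^2+\int_0^t\|\nabla w\|_{L_2}^2\,d\tau\\
=\frac12\|\sqrt{\rho_0}\,w_0\|_{L_2}^2
+\int_0^t\!\!\int(F_0\cdot w-F_1:\nabla w)\,dx\,d\tau.
\end{multline}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) In view of (ii), we also allow $(\alpha,r)=(\sigma,\ell')$ in the
construction. We look for $w=\cH f$, where
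$$f+Kf=\PP F\with Kf:=\PP\bigl((\rho-1)(\cH f)_t+\rho\,v\cdot\nabla\cH f\bigr).$$
Let $I=(t_0,t_1)\subset(0,T)$. By H\"older's inequality and \eqref{eq:HLS} with
$1/\beta=1/\alpha-1/(2\sigma)$ and $1/a=1/r-1/\ell$,
\begin{equation}\label{eq:drift}
\|v\cdot\nabla\cH f\|_{L_\alpha(I;L_r)}
\lesssim\|v\|_{L_{2\sigma}(I;L_\ell)}\|f\|_{L_\alpha(0,t_1;L_r)}.
\end{equation}
With \eqref{eq:MR}, this provides $C_0=C_0(d,p)\ge1$ such that
$$\|Kf\|_{L_\alpha(I;L_r)}\le
C_0\bigl(c+\|v\|_{L_{2\sigma}(I;L_\ell)}\bigr)\|f\|_{L_\alpha(0,t_1;L_r)}.$$
Take $c:=1/(4C_0)$, and cut $(0,T)$ into $N\le1+(M/c)^{2\sigma}$ consecutive
intervals $(t_{k-1},t_k)$ on which the norm of $v$ is at most $c$. Once $f$ is
known on $(0,t_{k-1})$, the map $f\mapsto\PP F-Kf$ is a contraction of ratio
$1/2$ on $L_\alpha(t_{k-1},t_k;L_r)$. This determines $f$ step by step, and
$y_k:=\|f\|_{L_\alpha(0,t_k;L_r)}$ satisfies
$$y_k\le y_{k-1}+\|\PP F\|_{L_\alpha(0,T;L_r)}+y_k/2.$$
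Hence $y_N\le2^{N+1}\|\PP F\|_{L_\alpha(0,T;L_r)}$, and \eqref{eq:maxreg} follows
from \eqref{eq:MR}. The fields $f$ and $w$ are divergence free, and
$\PP(\rho Dw-\Delta w-F)=0$. So far the mass equation has not been used. For the
exponents \eqref{eq:exp}, Formula \eqref{eq:green} shows that $w$ is a weak
solution.
\smallbreak
(ii) Let $w$ be a weak solution with zero data, and let
$g\in\cC_c^\infty((0,T)\times\R^d;\R^d)$. The construction above, applied to the
coefficients $(\rho,-v)(T-t)$, gives a divergence free
$\varphi\in W_{\sigma,\ell'}(0,T)$ with
$$\PP(\rho D\varphi+\Delta\varphi+g)=0\andf\varphi(T)=0.$$
Test fields are dense among the divergence free elements of
$W_{\sigma,\ell'}(0,T)$ that vanish at $T$. By \eqref{eq:drift}, the operator
$\rho D+\Delta$ is continuous from that space to $L_\sigma(0,T;L_{\ell'})$.
So \eqref{eq:weak} holds for our $\varphi$. As $w=\PP w$, it reads
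$\iint w\cdot g=0$. Therefore $w=0$.
\smallbreak
(iii) Suppose first that $w_0,F_0,F_1$ are smooth and compactly supported. Solving
for $w-w_0$ by (i), with source term
$F+\Delta w_0-\rho\,v\cdot\nabla w_0\in L_2(0,T;L_2)$, we get a solution
$w\in W_{2,2}(0,T)\subset\cC([0,T];H^1)$. Multiplying the equation by $w$ and
taking $\psi=|w|^2$ in \eqref{eq:mass} yields \eqref{eq:linenergy}. General data
are limits of such data. By \eqref{eq:linenergy} applied to differences, the
corresponding solutions converge in $\cC([0,T];L_2)\cap L_2(0,T;H^1)$, which is
embedded in $L_{\sigma'}(0,T;L_\ell)$. Both \eqref{eq:weak} and
\eqref{eq:linenergy} pass to the limit.
\end{proof}

The first consequence concerns initial data in $B$.

\begin{corollary}\label{c:cauchy}
Let $u_0\in B$ be divergence free. System \eqref{eq:L} with data $u_0$ and no
source term has a unique global weak solution $w$. It is equal to $U+z$, where
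$z$ is the weak solution with zero initial data and source term
\begin{equation}\label{eq:FU}
F_U:=(1-\rho)\Delta U-\rho\,v\cdot\nabla U.
\end{equation}
Moreover $z\in W_{q,p}(0,T)$ for all $T$, $z(0)=0$, and
\begin{equation}\label{eq:cauchy}
\|w\|_S+\|z_t,\nabla^2z,v\cdot\nabla w\|_{L_q(L_p)}\le C_M\|u_0\|_B.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:green}, $U$ is a weak solution with data $u_0$ and source term
$-F_U$. Inequality \eqref{eq:U1} bounds $U$ in $S$, $\Delta U$ in $L_q(L_p)$, and
$\nabla U$ in $L_\beta(L_a)$ with $1/\beta=1/q-1/(2\sigma)$ and $1/a=1/p-1/\ell$.
Hence $\|v\cdot\nabla U,F_U\|_{L_q(L_p)}\lesssim(1+M)\|u_0\|_B$, and Proposition
\ref{p:linear} applies. Since $z=\cH(z_t-\Delta z)$, the bounds for $\|z\|_S$ and
$v\cdot\nabla z$ follow from \eqref{eq:HLS} and \eqref{eq:drift}.
\end{proof}

The second consequence is a gain of regularity away from the initial time.

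\begin{corollary}\label{c:interior}
Let $0<t_0<t_1<4$ and let $(\alpha,r)$ be as in \eqref{eq:exp}. Assume that
$w\in L_{\sigma'}(t_0,4;L_\ell)$ is divergence free and satisfies \eqref{eq:weak}
for the test fields supported in $(t_0,4)\times\R^d$. Then
$$\|w\|_{W_{\alpha,r}(t_1,4)}\le C\|w,F\|_{L_\alpha(t_0,4;L_r)}
\with C=C(d,p,M,t_0,t_1).$$
\end{corollary}

\begin{proof}
Let $\chi(t)$ be smooth, equal to $0$ on a neighborhood of $[0,t_0]$ and to $1$
on $[t_1,4]$. Then $\chi w$ is a weak solution on $(0,4)$ with zero initial data
and source term $\chi F+\chi'\rho w$. By part (ii) of Proposition \ref{p:linear},
it is the solution given by part (i).
\end{proof}

\section{Estimates in dimensions two and three}\label{s:reg}

In this section $(\rho,u)$ is any distributional solution of (INS) satisfying
\eqref{eq:serrin}, with $u_0\in B$. We apply Section \ref{s:linear} with $v=u$,
and set $z:=u-U$. By Corollary \ref{c:cauchy} and \eqref{eq:green}, the field
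$\rho\dot u-\Delta u$ belongs to $L_q(L_p)$ and is orthogonal to all test fields.
Thus
\begin{equation}\label{eq:stokes}
\rho\dot u=\Delta u-\nabla P\with
\Delta u=\PP(\rho\dot u)\andf\nabla P=-\QQ(\rho\dot u).
\end{equation}

\subsection{The estimate at unit time}

\begin{proposition}\label{p:unit}
Let $d<m<\infty$, and define $\eta=\eta(u_0)$ by \eqref{eq:eta} with
$\eps:=\min(1/\sigma,\,1-d/m,\,1/\sigma'-1/q)$. Then, for $r=p$ and $r=\ell$,
\begin{equation}\label{eq:unit}
\|z,\dot u\|_{W_{\sigma/2,r}(1,4)}+\|u\|_{W_{\infty,m}(1,4)}
+\|\nabla^2u,\nabla P\|_{L_\infty(1,4;L_p\cap L_m)}\le C\eta,
\end{equation}
where $C$ depends only on $d$, $p$, $m$, $\|u\|_S$ and $\|u_0\|_B$.
\end{proposition}

\begin{proof}
Implicit constants have the same dependence as $C$. In particular
$\eta^2\lesssim\eta$, because $\eta\le\|u_0\|_B$. The letter $r$ stands for both
$p$ and $\ell$.
\smallbreak
\emph{Step 1: the velocity.} Let $1/a=1/p-1/\ell$. Using \eqref{eq:U2} for
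$\Delta U$ in $L_p$ and $\nabla U$ in $L_a$, we see that the source term
\eqref{eq:FU} of $z$ satisfies
$$\|F_U(t)\|_{L_p}\lesssim\eta\,t^{-\frac1q-\frac\eps2}
\bigl(1+t^{\frac1{2\sigma}}\|u(t)\|_{L_\ell}\bigr),\qquad0<t<4.$$
As $1/q+\eps/2<1/\sigma'$, H\"older's inequality gives
$\|F_U\|_{L_{\sigma'}(0,4;L_p)}\lesssim\eta$. Proposition \ref{p:linear} bounds
$z_t$ in the same space, whence
$$\|z\|_{L_\infty(0,4;L_p)}\lesssim\eta.$$
Away from $t=0$, the same inequality \eqref{eq:U2} gives
$$\|u\cdot\nabla U,F_U\|_{L_\sigma(1/4,4;L_r)}\lesssim\eta.$$
Corollary \ref{c:interior} now bounds $z$ by $C\eta$ in $W_{\sigma,p}(1/3,4)$,
hence in $L_\sigma(1/3,4;L_\ell)$. A second application bounds it in
$W_{\sigma,\ell}(J)$, where $J:=(1/2,4)$. We add $U$, and use Proposition
\ref{p:trace} and the embedding $W^1_\ell\hookrightarrow L_\infty$, to get
\begin{equation}\label{eq:step1}
\|u\|_{L_\infty(J;L_\infty)}+\|\nabla u\|_{L_\sigma(J;L_\infty)}
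+\|u_t,\nabla^2u,\dot u,\nabla P\|_{L_\sigma(J;L_r)}\lesssim\eta.
\end{equation}
For the last two terms we have used
$\dot u=u_t+u\cdot\nabla U+u\cdot\nabla z$ and \eqref{eq:stokes}.
\smallbreak
\emph{Step 2: the convective derivative.} Let
$h:=\QQ\dot u=\QQ(u\cdot\nabla u)$, and let $\varphi$ be a test field supported
in $J\times\R^d$. With summation over repeated indices, we have
\begin{gather}
h_t=2\,\QQ(u_t\cdot\nabla u),\qquad
\Delta h=\nabla(\partial_iu^j\,\partial_ju^i),\label{eq:h}\\
-\iint\Delta u\cdot D\varphi=\iint\dot u\cdot\Delta\varphi
-\iint\bigl(\Delta u\cdot\nabla u+2\,\partial_ku\cdot\nabla\partial_ku\bigr)
\cdot\varphi.\label{eq:comm}
\end{gather}
Indeed, these identities hold for every smooth divergence free field $u$. The
first line comes from the symmetry of
$\dv(u\cdot\nabla w)=\partial_iu^j\,\partial_jw^i$ in the divergence free fields
$u$ and $w$, and the second from Leibniz' formula for $\Delta(u\cdot\nabla u)$.
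They extend to $u\in W_{\sigma,\ell}(J)$ by mollification.

From \eqref{eq:step1} and \eqref{eq:h}, we get
$\|h\|_{W_{\sigma/2,r}(J)}\lesssim\eta$.

Next, multiply the first equation of \eqref{eq:stokes} by $-D\varphi$ and
integrate. Since $D\varphi-\varphi\cdot\nabla u$ is divergence free, the pressure
contributes $\iint\nabla P\cdot(\varphi\cdot\nabla u)$. With \eqref{eq:comm}, we
obtain
$$-\iint\dot u\cdot(\rho D\varphi+\Delta\varphi)=\iint G\cdot\varphi\with
|G|\lesssim|\nabla u|\,\bigl(|\nabla^2u|+|\nabla P|\bigr).$$
Subtract the Green formula \eqref{eq:green} for $h$. We find that
$\PP\dot u=\dot u-h$ satisfies \eqref{eq:weak} on $J$, with source term
$G-\rho Dh+\Delta h$. By \eqref{eq:step1} and the bound for $h$, this term and
$\PP\dot u$ are bounded by $C\eta$ in $L_{\sigma/2}(J;L_r)$. So Corollary
\ref{c:interior} applies to $\PP\dot u$, and
$$\|\dot u\|_{W_{\sigma/2,r}(1,4)}\lesssim\eta.$$

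\emph{Step 3: bounds that are uniform in time.} As $\sigma/2>2$, Proposition
\ref{p:trace} gives
\begin{equation}\label{eq:step3}
\|z,\dot u\|_{L_\infty(1,4;W^1_p\cap W^1_\ell\cap L_\infty)}\lesssim\eta.
\end{equation}
The bounds for $\nabla^2u$ and $\nabla P$ then follow from \eqref{eq:stokes}. The
bound for $u=U+z$ in $L_\infty(1,4;L_m)$ follows from \eqref{eq:U2} and
\eqref{eq:step3}. Finally, $\nabla u$ is bounded by interpolation, and
$u_t=\dot u-u\cdot\nabla u$.
\end{proof}

The exponent $m$ enters only in Step 3, after the last use of Proposition
\ref{p:linear}. This is why $c$ does not depend on $m$.

\subsection{Summation over the scales}

We now prove the regularity part of Theorem \ref{thm:serrin}. Say that a quantity
$g$ built from the solution has \emph{degree} $\kappa$ if the dilation
\eqref{eq:scaling} changes it into $\lambda^\kappa g(\lambda^2t,\lambda x)$. Thus
$u$, $U$, $z$ have degree $1$ and $\nabla P$ has degree $3$. A space derivative
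adds $1$, a time or convective derivative adds $2$, and a factor $t$
subtracts~$2$. The spaces that are critical for the degree $\kappa$ are
$$L_{\alpha,1}(L_r)\ \hbox{ and }\ L_\alpha(L_r)\ \hbox{ if }\
\frac2\alpha+\frac dr=\kappa,\qquad
L_\infty(\dot B^\theta_{r,1})\ \hbox{ if }\ \frac dr-\theta=\kappa.$$
Let $E$ be one of them, and suppose that $\|g\|_{E(1,4)}\le C\eta(u_0)$ for all
solutions, with $C$ as in Proposition \ref{p:unit}. Denote by $g^j$ the quantity
$g$ for the solution dilated by $\lambda=2^j$. This dilation preserves
\eqref{eq:serrin}, $\|u\|_S$ and $\|u_0\|_B$, hence also $C$. By \eqref{eq:sum},
\begin{multline}\label{eq:principle}
\|g\|_{E(\R_+)}\le\sum_{j\in\Z}\|g\|_{E(4^j,4^{j+1})}
=\sum_{j\in\Z}\|g^j\|_{E(1,4)}\\
\le C\sum_{j\in\Z}\eta\bigl(2^ju_0(2^j\cdot)\bigr)\lesssim\|u_0\|_B.
\end{multline}

It remains to go through the list. Let $d<m<\infty$ and $d/m+2/s=1$; the
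exponents of Theorem \ref{thm:2d} are of this form. In each line of the following
table, the space in the middle column is critical. The norm on $(1,4)$ in the
last column is at most $C\eta$, by \eqref{eq:unit}, \eqref{eq:step3} and
\eqref{eq:U2} (take $m=\ell$ for the last two lines). It controls the critical
norm on $(1,4)$ because $\sigma/2>\max(q,2)$; for the Besov norms in the first
two lines, use Proposition \ref{p:trace}.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\hbox{quantity}&\hbox{critical space}&\hbox{bound on }(1,4)\\\hline
z,\ t\dot u&\dot W^{2,1}_{p,(q,1)}&W_{\sigma/2,p}\\
tu&\dot W^{2,1}_{m,(s,1)}&W_{\infty,m}\\
\nabla^2U,\ \nabla P&L_{q,1}(L_p)&L_\infty(L_p)\\
u,\ t\dot u,\ t\nabla P&L_{s,1}(L_m)&L_\infty(L_m)\\
u,\ t\dot u&L_2(L_\infty)&L_\infty(W^1_\ell)\\
\nabla u,\ t\nabla\dot u&L_1(L_\infty),\hbox{ and }L_{4/3}(L_6)\hbox{ if }d=3
&L_{\sigma/2}(W^1_\ell)
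\end{array}$$
By \eqref{eq:principle}, all these critical norms are finite.

Let us check the continuity in time required in the first two lines. Proposition
\ref{p:unit} may be dilated by any $\lambda>0$, so the regularity in the last
column holds on all the overlapping intervals $(\lambda^2,4\lambda^2)$. By
Proposition \ref{p:trace}, $z$, $t\dot u$ and $tu$ are continuous on $(0,\infty)$
with values in their Besov spaces. They tend to $0$ as $t\to0$, since the terms
of the series \eqref{eq:principle} do as $j\to-\infty$. As $U\in\cC_b(\R_+;B)$
and $U_t=\Delta U$, we also get $u=U+z\in\dot W^{2,1}_{p,(q,1)}$.

If $u_0\in L_2$, which is automatic for $d=2$, then parts (ii) and (iii) of
Proposition \ref{p:linear} give \eqref{eq:energy}, and thus $u\in L_\infty(L_2)$.

If $d=2$, then $p<2<\min(\ell,m)$. So \eqref{eq:unit}, \eqref{eq:step3} and
\eqref{eq:U2} imply
$$\|\nabla u,\nabla^2u,\nabla P,\dot u,\nabla\dot u\|_{L_\infty(1,4;L_2)}
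+\|\nabla^2\dot u\|_{L_2(1,4;L_2)}\lesssim\eta.$$
The quantities in the last two items of Theorem \ref{thm:2d} have degree $1$ and
$2$ respectively, for which $L_\infty(L_2)$ and $L_2(L_2)$ are critical. Hence
\eqref{eq:principle} gives these items as well.

Finally, $u\in L_1(0,T;W^1_\infty)$ for all $T$. So $u$ has a measure preserving
flow $X(t,\tau,\cdot)$, from time $\tau$ to time $t$, and
$|\nabla X|\le\exp\|\nabla u\|_{L_1(L_\infty)}$. For $\phi\in\cC_c^\infty(\R^d)$,
the function
\begin{equation}\label{eq:psi}
\psi(\tau,x):=\phi(X(t,\tau,x))
\end{equation}
is allowed in \eqref{eq:mass} and satisfies $D\psi=0$. It follows that
$\rho(t)=\rho_0\circ X(0,t,\cdot)$, which gives the last part of
\eqref{eq:class}.\qed

\section{Existence}\label{s:exist}

Under the assumptions of Theorem \ref{thm:2d} or \ref{thm:3d}, we have to
construct a distributional solution satisfying \eqref{eq:serrin}. We claim that
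there is $M$ such that, for every admissible pair, the solution $w$ of Corollary
\ref{c:cauchy} obeys
\begin{equation}\label{eq:ball}
\|v\|_S\le M\quad\Longrightarrow\quad\|w\|_S\le M.
\end{equation}
If $d=3$, this follows from \eqref{eq:cauchy} with $M=1$, provided $\|u_0\|_B$ is
small enough. If $d=2$, the Gagliardo-Nirenberg inequality and
\eqref{eq:linenergy} give, whatever $v$ is,
$$\|w\|_S\le C\|w\|_{L_\infty(L_2)}^{1-1/\sigma}\|\nabla w\|_{L_2(L_2)}^{1/\sigma}
\le C'\|u_0\|_{L_2}=:M.$$

Let $(\zeta_n)$ be a sequence of nonnegative mollifiers on $\R^d$, with $\zeta_n$
supported in the ball of radius $1/n$. Given a divergence free $w$ with
$\|w\|_S\le M$, extended by $0$ to negative times, set
$$v(t):=\zeta_n\star w(t-1/n).$$
Then $\|v\|_S\le M$ and $v\in L_{2\sigma}(W^1_\infty)$. Transporting $\rho_0$ by
the flow of $v$ gives an admissible pair $(\rho,v)$. Let $\cT_nw$ be the
corresponding solution from Corollary \ref{c:cauchy}. By \eqref{eq:ball},
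$\|\cT_nw\|_S\le M$. By uniqueness, the restriction of $\cT_nw$ to $(0,T+1/n)$
depends only on that of $w$ to $(0,T)$, for every $T\ge0$. So the iterates
$\cT_n^k0$ are eventually independent of $k$ on every bounded time interval. They
define a fixed point $u^n$ of $\cT_n$ with $\|u^n\|_S\le M$. Denote by
$(\rho^n,v^n)$ its coefficients.

By \eqref{eq:cauchy}, the sequence $(u^n-U)$ is bounded in $W_{q,p}(0,T)$ for all
$T$. By Rellich's theorem, a subsequence of $(u^n)$ converges in
$L_{1,loc}([0,\infty)\times\R^d)$ to some divergence free $u$ with
$\|u\|_S\le M$. Both exponents of $S$ exceed $2$, so the convergence holds in
$L_{2,loc}$. Hence $v^n\to u$ in $L_{2,loc}$, too. We may also assume that
$\rho^n\rightharpoonup\rho$ weak-$*$ in $L_\infty$, with $|\rho-1|\le c$. Then
$\rho^nv^n$, $\rho^nu^n$ and $\rho^nv^n\otimes u^n$ converge weakly in
$L_{1,loc}$ to $\rho u$, $\rho u$ and $\rho u\otimes u$. Passing to the limit in
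the mass equation and in \eqref{eq:weak}, we conclude that $(\rho,u)$ solves
(INS) and satisfies \eqref{eq:serrin}.

Together with Section \ref{s:reg}, this proves the existence part of Theorems
\ref{thm:2d} and \ref{thm:3d}.\qed

\section{Uniqueness}\label{s:uniq}

Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be two solutions satisfying
\eqref{eq:serrin}, with the same data. Section \ref{s:reg} applies to both. Fix
$T<\infty$ and set
$$\dr:=\rho_1-\rho_2,\qquad\du:=u_1-u_2,\qquad
Y_a(t):=\|\du\|_{L_\infty(0,t;L_a)}.$$
Since $B\hookrightarrow L_d$, we know that $Y_d(T)$ is finite.

Let $X$ be the flow of $u_2$, and define $\psi$ by \eqref{eq:psi}. Subtracting the
identities \eqref{eq:mass} for the two solutions gives
$$\int\dr(t)\,\phi\,dx=\int_0^t\!\!\int\rho_1\,\du\cdot\nabla\psi\,dx\,d\tau.$$
After the change of variables $y=X(t,\tau,x)$, this says that $\dr=-\dv\Phi$,
where
$$\Phi(t):=\int_0^t\bigl((\rho_1\du)(\tau)\cdot\nabla X(t,\tau,\cdot)\bigr)
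\circ X(\tau,t,\cdot)\,d\tau,\qquad\|\Phi(t)\|_{L_a}\lesssim t\,Y_a(t).$$
By \eqref{eq:stokes} and \eqref{eq:green}, $\du$ is a weak solution of
\eqref{eq:L} for the pair $(\rho_1,u_1)$, with zero initial data and source term
$$-\dr\,\dot u_2-\rho_1\du\cdot\nabla u_2=F_0+\dv F_1,$$
where $F_0:=-\Phi\cdot\nabla\dot u_2-\rho_1\du\cdot\nabla u_2$ and
$F_1:=\Phi\otimes\dot u_2$. The product rule is legitimate here because
$\dot u_2(t)$ is Lipschitz for almost every $t$. If $1/a+1/b=1/2$, then
\begin{equation}\label{eq:F01}
\|F_0\|_{L_2}\lesssim Y_a\,\|\nabla u_2,t\nabla\dot u_2\|_{L_b}\andf
\|F_1\|_{L_2}\lesssim Y_a\,\|t\dot u_2\|_{L_b}.
\end{equation}
We shall take $a=2$ or $a=d$, so that $b=\infty$, or $b=6$ and $d=3$. In both
cases, the table of Section \ref{s:reg} gives
$$\nabla u_2,\ t\nabla\dot u_2\in L_1(0,T;L_b)\andf t\dot u_2\in L_2(0,T;L_b).$$

First take $a=d$ in \eqref{eq:F01}. Then $F_0\in L_1(0,T;L_2)$ and
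$F_1\in L_2(0,T;L_2)$. By parts (ii) and (iii) of Proposition \ref{p:linear},
$Y_2(T)$ is finite and $\du$ satisfies \eqref{eq:linenergy}. Now take $a=2$.
Identity \eqref{eq:linenergy} and Young's inequality yield
$$Y_2^2(t)\lesssim\int_0^t\Bigl(\|\nabla u_2,\tau\nabla\dot u_2\|_{L_\infty}
+\|\tau\dot u_2\|_{L_\infty}^2\Bigr)Y_2^2\,d\tau.$$
By Gronwall's lemma, $\du=0$. Hence $\Phi=0$ and $\dr=0$, and the pressure
gradients agree by \eqref{eq:stokes}. Theorem \ref{thm:serrin} is proved.

Finally, a solution with \eqref{eq:class} satisfies $u=U+\cH(u_t-\Delta u)$ with
$u_t-\Delta u\in L_q(L_p)$. By \eqref{eq:HLS} and \eqref{eq:U1}, it fulfills
\eqref{eq:serrin}. This completes the proof of Theorems \ref{thm:2d} and
\ref{thm:3d}.\qed

\appendix
\section{}

We first record the classical properties of the heat equation used above.

\begin{proposition}
Let $1<\alpha,r<\infty$. Then
\begin{equation}\label{eq:MR}
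\|(\cH f)_t,\nabla^2\cH f\|_{L_\alpha(L_r)}\lesssim\|f\|_{L_\alpha(L_r)}.
\end{equation}
If $n\in\{0,1\}$, $\alpha<\beta<\infty$, $r\le a\le\infty$ and
$\frac2\alpha+\frac dr=\frac2\beta+\frac da+2-n$, then
\begin{equation}\label{eq:HLS}
\|\nabla^n\cH f\|_{L_\beta(L_a)}\lesssim\|f\|_{L_\alpha(L_r)}.
\end{equation}
Both inequalities hold on any interval $(0,T)$, with the same constants.
\end{proposition}

\begin{proof}
Inequality \eqref{eq:MR} is the maximal regularity theorem for the heat equation,
see \cite[Theorem 7.3]{LR}. For \eqref{eq:HLS}, note that $\nabla^ne^{t\Delta}$
maps $L_r$ to $L_a$ with norm $Ct^{-1+1/\alpha-1/\beta}$, and apply the
Hardy-Littlewood-Sobolev inequality in time. For the last assertion, extend $f$
by zero.
\end{proof}

\begin{proposition}
Let $u_0\in B$. Then $U\in\cC_b(\R_+;B)$. If $n\in\N$, $p\le r\le\infty$ and
$\gamma:=n+1-d/r$ is positive, then
\begin{align}
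\|\nabla^nU\|_{L_{2/\gamma}(L_r)}&\lesssim\|u_0\|_B
&&\hbox{if }\ \gamma\le2,\label{eq:U1}\\
\|\nabla^nU(t)\|_{L_r}&\lesssim t^{-(\gamma+\eps)/2}\,\eta(u_0)
&&\hbox{if }\ 0<\eps\le\gamma\ \hbox{ and }\ 0<t\le4.\label{eq:U2}
\end{align}
\end{proposition}

\begin{proof}
The continuity follows from that of each dyadic block, by dominated convergence.
By Bernstein's inequality and the decay of the heat flow on dyadic blocks
\cite[Lemmas 2.1 and 2.4]{BCD}, there is $c_0>0$ such that
$$\|\nabla^nU(t)\|_{L_r}\lesssim\sum_{k\in\Z}2^{k\gamma}e^{-c_04^kt}\,\omega_k.$$
The norm of $2^{k\gamma}e^{-c_04^kt}$ in $L_{2/\gamma}(\R_+)$ does not depend on
$k$, whence \eqref{eq:U1}. The same function is at most $2^{-\eps|k|}$ if
$k\le0$, and at most $C2^{-\eps k}t^{-(\gamma+\eps)/2}$ if $k>0$, whence
\eqref{eq:U2}.
\end{proof}

\begin{proposition}\label{p:trace}
Let $I$ be a bounded interval, $1<r<\infty$, $1<\alpha\le\infty$ and
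$0<\theta<2-2/\alpha$. Then
$W_{\alpha,r}(I)\hookrightarrow\cC(\bar I;L_r\cap\dot B^\theta_{r,1})$. In
particular, $W_{\alpha,r}(I)\hookrightarrow\cC(\bar I;W^1_r)$ if $\alpha>2$.
\end{proposition}

\begin{proof}
The embedding in $\cC(\bar I;L_r)$ is clear, and takes care of the blocks with
$k<0$. For $k\ge0$ and $t\in\bar I$, average over an interval
$I'\subset\bar I$ of length $4^{-k}|I|$ that contains $t$:
$$\|\dot\Delta_kw(t)\|_{L_r}\lesssim
\int_{I'}\bigl(4^k\|\dot\Delta_kw\|_{L_r}+\|w_t\|_{L_r}\bigr)\,d\tau
\lesssim2^{-k(2-2/\alpha)}\|w\|_{W_{\alpha,r}(I)}.$$
So the series defining the Besov norm converges uniformly in $t$.
\end{proof}

We end with the example announced in Remark \ref{r:false}.

\begin{proposition}
Let $d=2$ and $e:=x^\perp/|x|$. Take $\rho_0=1+\frac c2\,1_{\{|x|<1\}}$ and
$u_0=g_0(|x|)\,e$, where $g_0\in\cC_c^\infty(0,\infty)$ and $g_0(1)\ne0$. Then
the solution of Theorem \ref{thm:2d} does not satisfy $t\nabla^3u\in L_2(L_2)$.
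\end{proposition}

\begin{proof}
By uniqueness, the solution is invariant under rotations. Since $u(t)$ is bounded
and divergence free, it has the form $u=g(t,|x|)\,e$. Hence $\rho=\rho_0$, the
fields $u\cdot\nabla u$ and $\nabla P$ are radial, and
$$g_t=\dot u\cdot e,\qquad\rho_0\,g_t=\Delta u\cdot e.$$
By Section \ref{s:reg}, $u$ and $\dot u$ are continuous for $t>0$. If
$\nabla^3u(t)\in L_2$, then $\Delta u(t)\cdot e$ is a radial function that is
$H^1$ near the unit circle, so it is continuous across that circle. As $\rho_0$
jumps there, this forces $g_t(t,1)=0$. If this happened for almost every $t$, then
$g(\cdot,1)$ would be constant on $(0,\infty)$, hence zero because
$u\in L_2(L_\infty)$. But $u\in\cC(\R_+;H^1)$ by the proof of Proposition
\ref{p:linear}(iii), so $g(t,1)\to g_0(1)\ne0$ as $t\to0$.
\end{proof}

\end{document}
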